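\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\D}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
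\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}

\title[Rectifiability for almost minimizers]{Rectifiability of the free boundary for almost minimizers of the thin obstacle problem under a sharp Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider almost minimizers for the thin obstacle problem with continuous coefficients, zero obstacle, and a Dini gauge. This class contains all minimizers with square-Dini, and in particular H\"older, coefficients. We prove that the points of the thin space with finite order of vanishing greater than one form an $(n-2)$-rectifiable set of locally finite Minkowski content, whose $k$-th stratum is $k$-rectifiable. For quasisymmetric almost minimizers this set contains every free boundary point of finite order. Rectifiability was previously known for minimizers with $W^{1,p}$ coefficients, $p>n$, and the Minkowski bound for Lipschitz coefficients. For $n\ge3$ we show that both conclusions fail for every concave modulus that violates the Dini condition.
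\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{The thin obstacle problem with variable coefficients}
Let $n\ge2$, let $\Pi=\R^{n-1}\times\{0\}$ be the \emph{thin space}, and let $A(x)$ be a continuous field of symmetric matrices in the unit ball $B_1\subset\R^n$ with
\[
M^{-1}|\xi|^2\le\mean{A(x)\xi,\xi}\le M|\xi|^2,\quad x\in B_1,\ \xi\in\R^n.
\]
A solution $U$ of the \emph{thin obstacle} (or \emph{Signorini}) \emph{problem} with zero obstacle minimizes $\int_{B_1}\mean{A\D V,\D V}$ among the functions $V$ that have the same boundary values and are nonnegative on $B_1'=B_1\cap\Pi$. We are interested in the size and the structure of the \emph{free boundary}
\[
\Gamma(U)=\pa_\Pi\{x\in B_1':U(x)=0\}\cap B_1'.
\]

When $A\equiv I$, solutions are $C^{1,1/2}$ on each side of $\Pi$ \cite{AC}, and free boundary points are classified by Almgren's frequency. Those of frequency $3/2$ (regular points) form a smooth manifold \cite{ACS}, and those of even frequency (singular points) lie in countably many $C^1$ manifolds \cite{GP,CSV}. Other points do occur: the frequencies $7/2,11/2,\dots$ appear in the plane, and an example with frequency $3$ was recently found in \cite{FR}. Focardi and Spadaro \cite{FS} proved that the whole free boundary is $(n-2)$-rectifiable and has locally finite Minkowski content; see also Krummel and Wickramasekera \cite{KW}.

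For variable coefficients, the strongest global result known to us is due to Andreucci, Focardi, and Spadaro \cite{AFS}. For even minimizers with $A\in W^{1,p}$, $p>n$, they prove that the free boundary points of finite order form a rectifiable set, and they identify the frequency outside a set of dimension $n-3$. They bound the Minkowski content when $A$ is Lipschitz. As they point out, their argument differentiates $A$ and $\D U$, and so does not reach H\"older coefficients.

\subsection{Almost minimizers}
H\"older coefficients were treated by Jeon, Petrosyan, and Smit Vega Garcia \cite{JPS} in the wider class of almost minimizers in the sense of Anzellotti \cite{Anz}, following the work \cite{JP} on $A\equiv I$. We use the frozen-coefficient form of their definition, and we need it only at centers on the thin space. A \emph{gauge} is a nondecreasing function $\omega:(0,r_0)\to[0,\infty)$ with $\omega(0+)=0$. Let $E_r(x)=x+A^{1/2}(x)B_r$.

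\begin{definition}[Almost minimizers]\label{def:am}
A function $U\in W^{1,2}_\loc(B_1)$ with $U\ge0$ on $B_1'$ is an \emph{almost minimizer} with gauge $\omega$ if
\[
\int_{E_r(x)}\mean{A(x)\D U,\D U}\le(1+\omega(r))\int_{E_r(x)}\mean{A(x)\D V,\D V}
\]
whenever $x\in B_1'$, $0<r<r_0$, $E_r(x)\Subset B_1$, $V-U\in W_0^{1,2}(E_r(x))$, and $V\ge0$ on $E_r(x)\cap\Pi$. Here the matrix $A(x)$ is frozen at the center. The gauge is \emph{Dini} if
\begin{equation}\label{eq:dini}
\Omega(r):=\int_0^r\frac{\omega(t)}t\,dt<\infty .
\end{equation}
\end{definition}

The trace of an almost minimizer on $B_1'$ is continuous (Lemma~\ref{lem:trace}), so $\Gamma(U)$ is well defined. The almost minimizers of \cite{JPS} have gauge $Cr^\alpha$. A minimizer whose coefficients have modulus of continuity $\sigma$ has gauge $C\sigma(Cr)^2$ (Example~\ref{ex:freeze}). For minimizers, therefore, \eqref{eq:dini} follows from the \emph{square-Dini} condition $\int_0\sigma(t)^2\,dt/t<\infty$.

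For $x\in B_1'$, let $\mfa_x$ be the upper triangular matrix with positive diagonal such that $\mfa_x\mfa_x^{\rm tr}=A(x)$, and put
\[
u_x(z)=U(x+\mfa_xz),\qquad u_x^*(z)=\tfrac12\bigl(u_x(z',z_n)+u_x(z',-z_n)\bigr).
\]
As in \cite{JPS}, we call $U$ \emph{quasisymmetric} if there is a constant $Q$ such that $\int_{B_r}|\D u_x|^2\le Q\int_{B_r}|\D u_x^*|^2$ whenever $x\in B_1'$ and $E_r(x)\Subset B_1$. This holds if $U$ is even in $x_n$ and $a_{in}=0$ on $\Pi$ for $i<n$, which is the setting of \cite{AFS}.

For quasisymmetric almost minimizers with H\"older coefficients and gauge, \cite{JPS} proves that a truncated frequency is monotone, that the regular set is a $C^{1,\gamma}$ manifold, and that the singular points of finite frequency lie in countably many $C^{1,\log}$ manifolds. It gives no information on the size of the rest of the free boundary.

\subsection{Main results}
Define the \emph{frequency} of $U$ at $x\in B_1'$ by
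\[
N(x,r)=\frac{rD(x,r)}{H(x,r)},\qquad D(x,r)=\int_{B_r}|\D u_x|^2,\quad H(x,r)=\int_{\pa B_r}u_x^2 .
\]
If $H(x,r)=0$, we set $N=\infty$ and $N/(1+N)=1$. Our first result removes the truncation, the symmetry assumption, and the H\"older assumptions from the monotonicity formula of \cite{JPS}.

\begin{maintheorem}[Monotonicity of the frequency]\label{thm:A}
Let $U$ be an almost minimizer with a Dini gauge. For every $x\in B_1'$, the function
\[
r\mapsto\Theta(x,r):=\frac{N(x,r)}{1+N(x,r)}+2n\,\Omega(r)
\]
is nondecreasing. The limit $\ka(x):=N(x,0+)$ is upper semicontinuous in $x$, takes values in $\{0,1,3/2\}\cup[2,\infty]$, and equals the order of vanishing of $U$:
\begin{equation}\label{eq:order}
\ka(x)=\lim_{r\to0+}\frac{\log\mean{U^2}_{B_r(x)}}{2\log r}.
\end{equation}
If $U$ is quasisymmetric, then $\ka\ge3/2$ on $\Gamma(U)$.
\end{maintheorem}

We study the set
\[
\cZ(U):=\{x\in B_1':1<\ka(x)<\infty\}.
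\]
By Theorem~\ref{thm:A}, the set $\{\ka<\infty\}$ is relatively open in $B_1'$. If $U$ is quasisymmetric, then \emph{every free boundary point of finite order belongs to $\cZ(U)$}.

\begin{maintheorem}[Minkowski content]\label{thm:B}
Let $U$ be an almost minimizer with a Dini gauge, and let $x_0\in B_1'$ satisfy $\ka(x_0)<K<\infty$. There is $\rho>0$ such that, whenever $B_r(x)\subset B_\rho(x_0)$ and $0<s\le r$,
\[
\bigl|\{z\in\R^n:\dist(z,\cZ(U)\cap B_r(x))<s\}\bigr|\le Cr^{n-2}s^2,
\]
with $C=C(n,M,K)$. In particular, $\cH^{n-2}(\cZ(U)\cap B_r(x))\le Cr^{n-2}$.
\end{maintheorem}

The \emph{Almgren blowups} of $u_x$ are the subsequential limits, as $r\to0+$, of
\[
u_{x,r}(z):=\frac{u_x(rz)}{\bigl(r^{1-n}H(x,r)\bigr)^{1/2}},
\]
and those of $u_x^*$ are defined in the same way. For $0\le k\le n-2$, the \emph{stratum} $\cS^k(U)$ consists of the points $x\in\cZ(U)$ at which no Almgren blowup of $u_x$ is invariant along a $(k+1)$-dimensional subspace of $\Pi$. We set $\cS^{-1}(U)=\emptyset$.

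\begin{maintheorem}[Structure of the free boundary]\label{thm:C}
Let $U$ be an almost minimizer with a Dini gauge.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=iii]
\item Each $\cS^k(U)$ is countably $k$-rectifiable, and $\cS^{n-2}(U)=\cZ(U)$.
\item On $\cZ(U)\setminus\cS^{n-3}(U)$ we have $\ka\in\{2m-\frac12,\,2m,\,2m+1:m\ge1\}$.
\item At $\cH^{n-2}$-a.e.\ $x\in\cZ(U)$, all Almgren blowups of $u_x$ are invariant along one and the same $(n-2)$-dimensional subspace of $\Pi$. At such a point, the blowup of $u_x$ is unique if $\ka(x)$ is not an integer, and the blowup of $u_x^*$ is unique if $U$ is quasisymmetric.
\end{enumerate}
\end{maintheorem}

In the setting of \cite{JPS}, these theorems describe the free boundary at all points of finite order. For minimizers, they lower the assumption of \cite{AFS} from $W^{1,p}$ to square-Dini, and they give the Minkowski bound near every point of finite order without Lipschitz continuity. Our last result says that no weaker modulus will do.

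\begin{maintheorem}[Sharpness of the Dini condition]\label{thm:D}
Let $n\ge3$, and let $\omega:[0,\infty)\to[0,1]$ be concave and nondecreasing, with $\omega(0+)=0$ and $\int_0^1\omega(t)\,dt/t=\infty$. There are uniformly elliptic symmetric coefficients $A$ with
\[
|A(x)-A(y)|^2\le\omega(|x-y|),\qquad A=I\ \text{on }\Pi,
\]
and an even minimizer $U$, which is also an almost minimizer with gauge $\omega$, such that $0\in\Gamma(U)$ and the following hold. The limit in \eqref{eq:order} equals $3/2$ at every point of $\Gamma(U)$. In every ball centered on it, $\Gamma(U)$ has infinite $\cH^{n-2}$ measure and is not countably $(n-2)$-rectifiable.
\end{maintheorem}

Points of frequency one must also be left out: without quasisymmetry they can form an arbitrary closed nowhere dense set (Example~\ref{ex:one}). Like \cite{AFS}, we prove nothing about points of infinite order; unique continuation fails already for equations with H\"older coefficients \cite{Pl}.

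Our proofs follow the scheme of Naber and Valtorta \cite{NV}, which was adapted to frequency functions in \cite{DMSV} and to the Signorini problem in \cite{FS}. In \cite{DMSV,FS,AFS}, the flatness of the set under study is deduced from a bound on the oscillation of the frequency with respect to its center. That bound comes from variational identities, which almost minimizers do not satisfy. We avoid it by projecting the unknown frequency out of the homogeneity relation (Proposition~\ref{prop:flat}). The only analytic input is then a monotonicity formula whose error is linear in $\omega$. We obtain it from the homogeneous competitors of Weiss \cite{W}, used for almost minimizers in \cite{JP}, by taking their degree equal to the frequency itself. For equations without an obstacle, Minkowski bounds for singular and critical sets were proved by Huang and Jiang \cite{HJ} for H\"older coefficients, and recently in \cite{JW,WZ} for Dini coefficients.

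\subsubsection{Proofs of Theorems~\ref{thm:A}--\ref{thm:D}}
The proofs are distributed as follows.
\begin{enumerate}[label=$\circ$,leftmargin=*,labelindent=\parindent]
\item Theorem~\ref{thm:A} combines Theorem~\ref{thm:mono} with Propositions~\ref{prop:order}, \ref{prop:blowup}, and \ref{prop:quasi}.
\item Theorem~\ref{thm:B} is proved in Section~\ref{sec:mink}.
\item Theorem~\ref{thm:C} is proved in Section~\ref{sec:rect}.
\item Theorem~\ref{thm:D} is proved in Section~\ref{sec:sharp}.
\end{enumerate}

\subsection{Notation}
We write $x=(x',x_n)$, $\R^n_\pm=\{\pm x_n>0\}$, $B_r^\pm=B_r\cap\R^n_\pm$, and $B_r'(x)=B_r(x)\cap\Pi$. The mean of $f$ over $E$ is $\mean{f}_E$, and $|E|$ and $\cH^k(E)$ are the Lebesgue and Hausdorff measures. Matrices carry the operator norm, and $a\approx b$ means $C^{-1}b\le a\le Cb$. A set is \emph{countably $k$-rectifiable} if countably many $k$-dimensional $C^1$ manifolds cover it up to an $\cH^k$-null set. For $k=0$ this means that it is countable.

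From now on, a \emph{solution} is a minimizer for $A\equiv I$, and a \emph{global solution} is a solution in every ball. The quantities $N,\Theta,\ka$ of a solution $h$ are computed with $\omega\equiv0$ and denoted $N_h,\Theta_h,\ka_h$. In Sections~\ref{sec:coord}--\ref{sec:rect}, $U$ is an almost minimizer with a Dini gauge.

\section{Coordinate transformations and Signorini replacements}\label{sec:coord}

In this section we recall the change of variables of \cite{JPS} and the facts about solutions that we need.

The matrix $\mfa_x$ depends continuously on $A(x)$, preserves $\Pi$, and satisfies $x+\mfa_xB_t=E_t(x)$. Definition~\ref{def:am} thus says that
\begin{equation}\label{eq:am}
\int_{B_t}|\D u_x|^2\le(1+\omega(t))\int_{B_t}|\D v|^2\quad\text{if $v=u_x$ on $\pa B_t$ and $v\ge0$ on $B_t'$.}
\end{equation}
Here and below, radii are understood to satisfy $t<r_0$ and $E_t(x)\Subset B_1$. For fixed $t$, the map $x\mapsto u_x\in W^{1,2}(B_t)$ is continuous. Hence $D$ and $H$ are continuous in $x$.

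Given $x_0\in B_1'$, the change of variables $x=x_0+\mfa_{x_0}z$ turns $U$ into an almost minimizer near the origin, with the same gauge and with coefficients $\mfa_{x_0}^{-1}A\,(\mfa_{x_0}^{-1})^{\rm tr}$. It leaves the functions $u_x$ unchanged and distorts distances by at most $M^{1/2}$. In local statements \emph{we may therefore assume that $A(x_0)=I$}.

We use the following known properties of a solution $h$.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} It is harmonic off $\{h=0\}\cap\Pi$. Its even part $h^*$ in $z_n$ is a solution, and its odd part is harmonic.
\item\label{S2} If $h$ is a solution in $B_1$, then $\|h\|_{C^{1,1/2}(\overline{B_{1/2}^\pm})}\le C(n)\|h\|_{L^2(B_1)}$ \cite{AC}, and $\int_{B_t}|\D h|^2\le t^n\int_{B_1}|\D h|^2$ for $t<1$ \cite[Proposition~4.1]{JPS}.
\item\label{S3} Let $h\not\equiv0$ be global, even, and homogeneous of degree $\ka>1$. If $\ka<2$, then $\ka=3/2$ \cite{ACS}. If $n=2$, then $h$ is a positive multiple of one of
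\[
\Re(\pm z_1+i|z_2|)^{2m-1/2},\quad\Re(z_1+i|z_2|)^{2m},\quad-\Im(z_1+i|z_2|)^{2m+1},
\]
with $m\ge1$ \cite[Proposition~A.1]{FS}.
\end{enumerate}
By analyticity in $\R^n_\pm$, a nonzero global solution cannot vanish on an open set that meets both halfspaces.

The \emph{Signorini replacement} of $u_x$ in $B_t$ is the solution $h$ with $h=u_x$ on $\pa B_t$. Its variational inequality $\int_{B_t}\mean{\D h,\D(u_x-h)}\ge0$ and \eqref{eq:am} give
\begin{equation}\label{eq:repl}
\int_{B_t}|\D(u_x-h)|^2\le D(x,t)-\int_{B_t}|\D h|^2\le\omega(t)D(x,t).
\end{equation}

\begin{lemma}\label{lem:trace}
The trace of $U$ on $B_1'$ is continuous, and $\mean{|U-U(x)|^2}_{B_r(x)}\le Cr$ for small $r$, locally uniformly in $x\in B_1'$.
\end{lemma}

\begin{proof}
By \eqref{eq:repl} and \ref{S2}, $D(x,t/4)\le2(4^{-n}+\omega(t))D(x,t)\le4^{1-n}D(x,t)$ for small $t$. Thus $\int_{B_r(x)}|\D U|^2\le Cr^{n-1}$, and the Poincar\'e inequality gives $\mean{|U-\mean U_{B_r(x)}|^2}_{B_r(x)}\le Cr$. Summing over dyadic radii, we see that the continuous functions $x\mapsto\mean U_{B_r(x)}$ converge locally uniformly on $B_1'$ at the rate $r^{1/2}$. Their limit is the trace.
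\end{proof}

\section{Almgren-type monotonicity formula}

In this section we prove that $\Theta$ is monotone, keeping the term that measures the deviation from homogeneity:
\[
\cE(x,t):=\frac1{H(x,t)}\int_{\pa B_t}\bigl(\mean{z,\D u_x}-N(x,t)u_x\bigr)^2 .
\]
The center $x$ is omitted when it is fixed, and primes denote derivatives in $t$.

\begin{theorem}[Almgren-type monotonicity formula]\label{thm:mono}
For $x\in B_1'$, the function $\Theta(x,\cdot)$ is continuous and nondecreasing. On $\{H>0\}$ it is locally absolutely continuous, and for a.e.\ $t$ in this set
\begin{equation}\label{eq:mono}
t\Theta'\ge\frac{\cE}{(1+N)^2}+n\omega,\qquad|N'|\le(1+N)^2\Theta'.
\end{equation}
\end{theorem}

\begin{proof}
Write $u=u_x$. The functions $D$ and $H$ are locally absolutely continuous, with
\begin{equation}\label{eq:DH}
D'=\int_{\pa B_t}|\D u|^2,\qquad H'=\frac{n-1}tH+2\int_{\pa B_t}u\,\pa_\nu u .
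\end{equation}
For a.e.\ $t$ and every $\lambda>0$, the function $v(z)=(|z|/t)^\lambda u(tz/|z|)$ is a competitor in \eqref{eq:am}. Computing its energy in polar coordinates, we obtain
\begin{equation}\label{eq:comp}
\frac{n-2+2\lambda}{1+\omega}\,D\le tD'-t\int_{\pa B_t}(\pa_\nu u)^2+\frac{\lambda^2}tH .
\end{equation}
Suppose $H(t)>0$ and $N(t)>0$. Take $\lambda=N(t)$ and multiply by $t/H$:
\[
\frac{t^2D'}H\ge(1-\omega)N(n-2+2N)-N^2+\frac{t^2}H\int_{\pa B_t}(\pa_\nu u)^2 .
\]
By \eqref{eq:DH}, it follows that
\begin{align*}
tN'&=(2-n)N+\frac{t^2D'}H-\frac{2Nt}H\int_{\pa B_t}u\,\pa_\nu u\\
&\ge\frac1H\int_{\pa B_t}(t\,\pa_\nu u-Nu)^2-\omega N(n-2+2N)\ \ge\ \cE-n\omega(1+N)^2 .
\end{align*}
The resulting inequality also holds a.e.\ on $\{N=0\}$, because $u$ is constant in $B_t$ for such $t$. This proves the first inequality in \eqref{eq:mono}. The second follows from $tN'/(1+N)^2=t\Theta'-2n\omega$ and $t\Theta'\ge n\omega$.

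If $H(t)=0$, then the competitor $v=0$ shows that $u=0$ in $B_t$. So $\{H=0\}$ is empty or an initial interval, on which $\Theta=1+2n\Omega$. If this interval ends at $t_1$, then integration along rays gives $H(t)\le C(t-t_1)D(t)$ for $t$ slightly larger than $t_1$. Hence $N(t_1+)=\infty$, and $\Theta$ is continuous at $t_1$.
\end{proof}

In particular, $\ka(x)=N(x,0+)\in[0,\infty]$ exists. Put $\bar H=t^{1-n}H$. By \eqref{eq:DH} and the Cauchy--Schwarz inequality, $|t\bar H'/\bar H-2N|\le2\cE^{1/2}$. If $N\le K$ on $[s,t]$, then \eqref{eq:mono} and one more application of Cauchy--Schwarz give
\begin{equation}\label{eq:growth}
\left|\log\frac{\bar H(t)}{\bar H(s)}-2\int_s^tN(\tau)\frac{d\tau}\tau\right|\le2(1+K)\bigl(\Theta(t)-\Theta(s)\bigr)^{1/2}\Bigl(\log\frac ts\Bigr)^{1/2}.
\end{equation}

\begin{proposition}\label{prop:order}
Formula \eqref{eq:order} holds. If $\ka(x)<K<\infty$, then $N(y,t)<K$ for all $y\in B_1'$ near $x$ and all small $t$, with a bound on $t$ independent of $y$. In particular, $\ka$ is upper semicontinuous.
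\end{proposition}

\begin{proof}
If $\ka(x)<\infty$, then \eqref{eq:growth} gives $\bar H(s)=s^{2\ka(x)+o(1)}$ as $s\to0$, and \eqref{eq:order} follows by integration. Suppose $\ka(x)=\infty$ and that $U$ does not vanish identically near $x$. Fix $\lambda>0$. For small $t$ we have $H\le tD/\lambda$ and $\omega\le1/3$, so \eqref{eq:comp} gives $tD'\ge\lambda D/2$. Thus $D$ and $H$ are $O(t^{\lambda/2})$ for every $\lambda$, which is \eqref{eq:order}.

If $\ka(x)<K$, choose $t_1$ with $\Theta(x,t_1)<K/(1+K)$. By continuity, the same inequality holds at all $y$ near $x$. By monotonicity, $N(y,t)<K$ for $t\le t_1$.
\end{proof}

\section{Almgren rescalings and blowups}

In this section we prove a compactness lemma in which the center and the almost minimizer are allowed to vary. We then use it to finish the proof of Theorem~\ref{thm:A}.

\begin{definition}[Good balls]
Let $0<K<\infty$ and $0<\e\le1/(200n)$. A ball $B_r(x)$ with $x\in\Pi$ is \emph{$(K,\e)$-good} if the following hold with $R=r/\e$. The function $U$ is an almost minimizer in $B_{3R}(x)$, we have $R<r_0$ and $\omega(R)+\Omega(R)\le\e$, and
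\[
|\mfa_y-I|\le\e,\quad N(y,t)\le K\qquad\text{for all }y\in B_R'(x),\ 0<t\le R.
\]
\end{definition}

Suppose $A(x_0)=I$ and $\ka(x_0)<K$. By Proposition~\ref{prop:order}, for every $\e$ there is $\rho>0$ such that
\begin{equation}\label{eq:good}
B_r(x)\text{ is $(K,\e)$-good for all }x\in B_\rho'(x_0),\ 0<r\le2\rho.
\end{equation}
If $B_r(x)$ is good, $y\in B_R'(x)$, and $0<s\le t\le R$, then $\Theta(y,t)\le2$, and \eqref{eq:growth} gives the doubling estimate
\begin{equation}\label{eq:doubling}
C^{-1}\le\frac{H(y,t)}{H(y,s)}\le C\Bigl(\frac ts\Bigr)^{n+2K},\qquad C=C(n,K).
\end{equation}

\begin{lemma}[Compactness]\label{lem:cpt}
Let $B_{r_j}(x_j)$ be $(K,\e_j)$-good for almost minimizers $U_j$, each with its own coefficients and gauge, and let $\e_j\to0$. Along a subsequence, the Almgren rescalings of $U_j$ at $x_j$ with radius $r_j$ converge in $W^{1,2}_\loc(\R^n)$ to a global solution $h$ with $\int_{\pa B_1}h^2=1$. So do suitable multiples of $U_j(x_j+r_j\,\cdot)$. If $y_j\in\Pi$ and $(y_j-x_j)/r_j\to z$, then for every $t>0$
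\[
N_j(y_j,r_jt)\to N_h(z,t),\quad\Theta_j(y_j,r_jt)\to\Theta_h(z,t),\quad\limsup_{j\to\infty}\ka_j(y_j)\le\ka_h(z).
\]
\end{lemma}

\begin{proof}
Let $w_j$ be the Almgren rescalings and fix $R>1$. By \eqref{eq:doubling} and $N_j\le K$, they are bounded in $W^{1,2}(B_{2R})$. Let $h_j$ be their Signorini replacements in $B_{2R}$. Then $w_j-h_j\to0$ in $W^{1,2}(B_{2R})$ by \eqref{eq:repl}. By \ref{S2}, the $h_j$ are precompact in $C^1(\overline{B_R^\pm})$, and their limits are solutions. A diagonal argument produces $h$.

The matrices $\mfa_{x_j}$ and $\mfa_{y_j}$ tend to $I$. Hence the same multiples of $U_j(x_j+r_j\,\cdot)$ and of $U_j(y_j+r_j\mfa_{y_j}\,\cdot)$ converge in $W^{1,2}_\loc$ to $h$ and to $h(z+\cdot)$, respectively. Since $h\not\equiv0$, we have $\int_{\pa B_t(z)}h^2>0$, so the frequencies converge. For the last claim, pass to the limit in $\ka_j(y_j)/(1+\ka_j(y_j))\le\Theta_j(y_j,r_jt)$ and let $t\to0$.
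\end{proof}

\begin{lemma}\label{lem:cone}
Let $h$ be a nonzero global solution.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=iii]
\item If $y\in\Pi$ and $N_h(y,\cdot)\equiv\lambda$ on an interval, then $h$ is $\lambda$-homogeneous about $y$.
\item If $h$ is $\lambda$-homogeneous about each of $y^0,\dots,y^k\in\Pi$, then it is invariant under the translations parallel to their affine span $L$.
\item If moreover $\dim L=n-2$, then $\ka_h\le1$ on $\Pi\setminus L$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), \eqref{eq:mono} gives $\mean{z-y,\D h}=\lambda h$ in an annulus, and then in $\R^n_\pm$ by analyticity. Subtracting these identities for $y^i$ and $y^0$ proves (ii). For (iii), suppose $\ka_h(y)>1$ at some $y\in\Pi\setminus L$. By \eqref{eq:order} and \ref{S2}, $h$ and both of its one-sided gradients vanish at $y$. By homogeneity and invariance, they vanish on the component of $\Pi\setminus L$ that contains $y$. Uniqueness for the Cauchy problem in $\R^n_\pm$ gives $h\equiv0$, a contradiction.
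\end{proof}

\begin{proposition}[Existence of Almgren blowups]\label{prop:blowup}
If $\ka(x)<\infty$, then every sequence $u_{x,r_j}$ with $r_j\to0$ has a subsequence converging in $W^{1,2}_\loc(\R^n)$ to a nonzero $\ka(x)$-homogeneous global solution. Moreover, $\ka(x)\in\{0,1,3/2\}\cup[2,\infty)$.
\end{proposition}

\begin{proof}
We may assume $A(x)=I$. By \eqref{eq:good} and Lemma~\ref{lem:cpt}, there is a limit $h$ with $N_h(0,\cdot)\equiv\ka(x)$. It is homogeneous by Lemma~\ref{lem:cone}(i). If $\ka(x)$ is not an integer, then the odd part of $h$ vanishes, being homogeneous and harmonic. In that case \ref{S2} excludes $\ka(x)<1$, and \ref{S3} leaves only $3/2$ in $(1,2)$.
\end{proof}

\begin{proposition}\label{prop:quasi}
If $U$ is quasisymmetric, then $\ka\ge3/2$ on $\Gamma(U)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trace} and \eqref{eq:order}, $\ka=0$ where $U>0$ and $\ka\ge1/2$ where $U=0$. So we only have to exclude that $\ka(x)=1$ at some $x\in\Gamma(U)$. Suppose this happens, and assume $A(x)=I$.

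Take $y_j\in\Pi$ with $y_j\to x$ and $U(y_j)>0$. Then $N(y_j,0+)=0$. For each small fixed $t$, on the other hand, $N(y_j,t)\to N(x,t)>1/2$. By continuity in the radius, along a subsequence there are $r_j\to0$ with $N(y_j,r_j)=1/2$. By Lemma~\ref{lem:cpt} and Proposition~\ref{prop:order}, we may assume that $u_{y_j,r_j}\to h$, where
\[
N_h(0,1)=1/2,\qquad N_h(0,t)\le1\quad\text{for all }t>0 .
\]
By \eqref{eq:growth}, $\mean{h^2}_{B_R}\le CR^{5/2}$ for large $R$. By \ref{S2}, the $C^{1/2}$ seminorm of $\D h$ in $B_{R/2}^\pm$ is then at most $CR^{-1/4}$. So $h$ is affine in each halfspace. As $h\ge0$ on $\Pi$, we have $h=c+az_n+b|z_n|$ with $c\ge0$. If $c=0$, then $N_h(0,1)=1$. If $c>0$, then $b=0$ by \ref{S1}, so $h^*$ is constant. Quasisymmetry passes to the limit and gives $\D h=0$, so that $N_h(0,1)=0$. Both cases are impossible.
\end{proof}

\begin{remark}\label{rem:even}
Let $U$ be quasisymmetric and $x\in\cZ(U)$. Every blowup $h$ of $u_x$ then has $h^*\not\equiv0$. Hence the blowups of $u_x^*$ are exactly the functions $h^*/\|h^*\|_{L^2(\pa B_1)}$, and the frequency of $u_x^*$ at the origin tends to $\ka(x)$. If instead $\ka(x)=\infty$, that frequency is at least $N/Q$ and tends to $\infty$. So the frequency of \cite{JPS}, truncated at a level $\ka_0$, is $\min\{\ka(x),\ka_0\}$.
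\end{remark}

\section{Flatness estimate}

In this section we show that the points at which $\Theta$ is nearly constant between two scales lie close to a plane. The estimate holds at each point separately, and it never compares the frequencies at two different centers.

Let $G=B_4\setminus\overline{B_3}$. For $v\in W^{1,2}(G)$ with $v\not\equiv0$, let $P_v$ be the orthogonal projection of $L^2(G)$ onto the orthogonal complement of $v$. Consider the quadratic form
\[
\mathcal Q_v(\xi)=\frac{\|P_v\pa_\xi v\|_{L^2(G)}^2}{\|v\|_{L^2(G)}^2},\qquad\xi\in\Pi .
\]
It is continuous in $v$, it does not change when $v$ is multiplied by a constant, and it vanishes at $\xi$ exactly when $\pa_\xi v$ is a multiple of $v$. Let $q_1(x,r)\le\dots\le q_{n-1}(x,r)$ be its eigenvalues for $v=U(x+r\,\cdot)$.

\begin{proposition}[Flatness estimate]\label{prop:flat}
Let $B_r(x)$ be $(K,\e)$-good and $0\le k\le n-2$. There is an affine $k$-plane $L\subset\Pi$ such that
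\[
q_{k+1}(x,r)\dist(y,L)^2\le C_1r^2\bigl(\Theta(y,6r)-\Theta(y,r)\bigr)\quad\text{for all }y\in B_r'(x),
\]
with $C_1=C_1(n,K)$.
\end{proposition}

\begin{proof}
After translating and rescaling, $x=0$ and $r=1$. For $y\in B_1'$, put $\Delta(y)=\Theta(y,6)-\Theta(y,1)\le2$ and $c_y=N(y,1)$.

\step1 By \eqref{eq:mono}, for a.e.\ $t\in(1,6)$ we have $|N(y,t)-c_y|\le C\Delta(y)$ and
\[
\int_{\pa B_t}\bigl(\mean{z,\D u_y}-c_yu_y\bigr)^2\le CH(y,t)\bigl(\Theta'(y,t)+\Delta(y)^2\bigr).
\]
We integrate in $t$ and return to the original variable $X=y+\mfa_yz$. Note that $\mean{z,\D u_y(z)}=\mean{X-y,\D U(X)}$ and $G\subset y+\mfa_y(B_6\setminus B_1)$. Therefore
\[
\int_G\bigl(\mean{X-y,\D U}-c_yU\bigr)^2\le C\Delta(y)\sup_{1\le t\le6}H(y,t).
\]
By \eqref{eq:doubling} at $y$ and at $0$, and since $\mfa_y,\mfa_0$ are close to $I$,
\[
\sup_{1\le t\le6}H(y,t)\le C\int_{B_6}u_y^2\le C\int_{B_8}u_0^2\le C\int_{B_{3.6}\setminus B_{3.4}}u_0^2\le C\int_GU^2 .
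\]
In particular, $U\not\equiv0$ in $G$.

\step2 Define $T:\Pi\to L^2(G)$ by $T\xi=P_U\pa_\xi U$, and let $f=P_U\mean{X,\D U}$. Neither depends on $y$. Since $P_UU=0$, Step 1 gives
\[
\|f-Ty\|_{L^2(G)}^2\le C\Delta(y)\|U\|_{L^2(G)}^2 .
\]
Choose $y_*\in\Pi$ so that $Ty_*$ is the orthogonal projection of $f$ onto the range of $T$. Then $\|T(y-y_*)\|\le\|f-Ty\|$, so $\mathcal Q_U(y-y_*)\le C\Delta(y)$. Let $V$ be spanned by the first $k$ eigenvectors of $\mathcal Q_U$. Then $\mathcal Q_U(\xi)\ge q_{k+1}(0,1)\dist(\xi,V)^2$, and we can take $L=y_*+V$.
\end{proof}

To use this estimate, we need lower bounds for the eigenvalues.

\begin{lemma}[Nondegeneracy]\label{lem:nondeg}\
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=ii]
\item There is $\e_1=\e_1(n,K)>0$ such that $q_{n-1}(x,r)\ge\e_1$ whenever $B_r(x)$ is $(K,\e_1)$-good and $\ka(x)>1$.
\item If $x\in\cS^k(U)$, then $\liminf_{r\to0}q_{k+1}(x,r)>0$.
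\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, Lemma~\ref{lem:cpt} gives a nonzero global solution $h$ with $\ka_h(0)\ge3/2$ and $\mathcal Q_h\equiv0$. So there are constants $c_i$ with $\pa_ih=c_ih$, $i<n$, in $G$, and hence in $\R^n_\pm$. Thus $h=e^{\mean{c,z'}}g(z_n)$, where $g''=-|c|^2g$ on each half-line. Since $\ka_h(0)>1$, we have $g(0)=g'(0\pm)=0$. Hence $h\equiv0$, a contradiction.

If (ii) fails, then multiples of $U(x+r_j\,\cdot)$ converge, for some $r_j\to0$, to $v=h\circ\mfa_x^{-1}$. Here $h$ is a blowup of $u_x$, and $\mathcal Q_v$ vanishes on a $(k+1)$-dimensional subspace $V\subset\Pi$. For $\xi\in V$, the derivative $\pa_\xi v$ is a multiple of $v$ in $\R^n_\pm$. These two functions are homogeneous of different degrees, so $\pa_\xi v=0$. Thus $h$ is invariant along $\mfa_x^{-1}V\subset\Pi$, contrary to $x\in\cS^k(U)$.
\end{proof}

We also record a consequence of monotonicity. For $0\le s\le r$,
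\begin{equation}\label{eq:tele}
\int_s^{2r}\bigl(\Theta(y,6t)-\Theta(y,t)\bigr)\frac{dt}t\le2\bigl(\Theta(y,12r)-\Theta(y,s)\bigr),
\end{equation}
where $\Theta(y,0)$ means $\Theta(y,0+)$. Indeed, for $s>0$ the left side equals $\int_{2r}^{12r}\Theta\,dt/t-\int_s^{6s}\Theta\,dt/t$, and $\log6<2$.

\section{A packing lemma}

In this section we convert pointwise flatness into measure bounds and rectifiability. For a measure $\mu$ on $\R^n$ and $1\le k<n$, the Jones numbers are
\[
\beta_\mu(x,t)^2=\inf_Lt^{-k-2}\int_{B_t(x)}\dist(y,L)^2\,d\mu(y),
\]
with the infimum taken over affine $k$-planes. We rely on two known theorems.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} (\cite[Theorem~3.4]{NV}; see also \cite[Theorem~1.1]{Mi}.) There are positive constants $\delta_R(n)$ and $C_R(n)$ with the following property. Let $B_{r_j}(y_j)\subset B_2$ be disjoint balls, and let $\mu=\sum r_j^k\delta_{y_j}$. If
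\[
\int_{B_\rho(q)}\int_0^\rho\beta_\mu(x,t)^2\frac{dt}t\,d\mu(x)\le\delta_R\rho^k\quad\text{for all }B_\rho(q)\subset B_2,
\]
then $\mu(B_1)\le C_R$.
\item\label{R2} (\cite[Corollary~1.3]{AT}.) Let $F$ be a Borel set with $\cH^k(F)<\infty$, and let $\mu$ be the restriction of $\cH^k$ to $F$. If $\int_0^1\beta_\mu(x,t)^2\,dt/t<\infty$ for $\mu$-a.e.\ $x$, then $F$ is countably $k$-rectifiable.
\end{enumerate}
The induction on scales in the next proof is that of \cite{NV}.

\begin{lemma}\label{lem:pack}
There are positive constants $\delta_0(n)$ and $C_0(n)$ with the following property. Let $0\le k\le n-2$, $r>0$, $F\subset\R^n$, and let $e\ge0$ be a Borel function on $F\times(0,2r]$. Suppose that for all $x\in F$ and $0<t\le2r$ there is an affine $k$-plane $L$ with
\begin{equation}\label{eq:hyp}
\dist(y,L)^2\le t^2e(y,t)\quad\text{for all }y\in F\cap B_t(x).
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=ii]
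\item Let $Y\subset F$ be finite. Suppose that the balls $B_{r_y}(y)$, $y\in Y$, are disjoint, with $r_y\le r$ and $\int_{r_y}^{2r}e(y,t)\,dt/t\le\delta_0$. Then the measures $\mu_t=\sum_{r_y\le t}r_y^k\delta_y$ satisfy $\mu_t(B_t(p))\le C_0t^k$ for all $p\in\R^n$ and $t\le r$.
\item If $F$ is compact and $\int_0^{2r}e(y,t)\,dt/t\le\delta_0$ for all $y\in F$, then $F$ is countably $k$-rectifiable.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $k=0$. Suppose that distinct $x,y\in Y$ are at distance $d\le r$. Then $r_x,r_y\le d$, and \eqref{eq:hyp} gives $e(x,t)+e(y,t)\ge1/8$ for $d<t\le2d$. This is impossible if $16\delta_0<\log2$. So $Y$ is $r$-separated, which proves (i). In (ii), $F$ is finite for the same reason. From now on, $k\ge1$.

\step1 Let $m(t)=\sup\{s^{-k}\mu_s(B_s(p)):p\in\R^n,\ 0<s\le t\}$. It vanishes for small $t$. A ball of radius $2t$ is covered by $C(n)$ balls of radius $t/2$, and it contains at most $C(n)$ points of $Y$ with $r_y>t/2$. Hence
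\begin{equation}\label{eq:rough}
m(2t)\le C\bigl(1+m(t/2)\bigr).
\end{equation}
Fix $p$ and $t\le r$, and let $\mu$ be the restriction of $\mu_t$ to $B_t(p)$. Let $x\in Y$ and $s\le2t$. If $Y\cap B_s(x)=\{x\}$, then $\beta_\mu(x,s)=0$. Otherwise, disjointness gives $r_y<s$ for all $y\in Y\cap B_s(x)$, including $x$. In both cases, by \eqref{eq:hyp},
\[
\beta_\mu(x,s)^2\le s^{-k}\,1_{\{r_x\le s\}}\int_{B_s(x)}e(y,s)\,d\mu_s(y).
\]
For $\rho\le2t$ and $q\in\R^n$, Fubini's theorem then gives
\begin{align*}
\int_{B_\rho(q)}\int_0^\rho\beta_\mu(x,s)^2\frac{ds}s\,d\mu(x)
&\le\int_{B_{2\rho}(q)}\int_{r_y}^\rho e(y,s)\frac{\mu_s(B_s(y))}{s^k}\frac{ds}s\,d\mu_\rho(y)\\
&\le C\delta_0\,m(2t)^2\rho^k .
\end{align*}
Suppose $m(t/2)\le C_R$. If $\delta_0(n)$ is small, then by \eqref{eq:rough} the right side is at most $\delta_R\rho^k$. So \ref{R1}, rescaled to $B_{2t}(p)$, gives $\mu_t(B_t(p))\le C_Rt^k$. The same argument applies to every radius below $t$, and therefore $m(t)\le C_R$. By induction $m(r)\le C_R$, which proves (i).

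\step2 For (ii), apply (i) with $r_y=s$ to a maximal $2s$-separated subset of $F\cap B_t(p)$, and let $s\to0$. This gives $\cH^k(F\cap B_t(p))\le Ct^k$ for $t\le r$. Let $\mu$ be the restriction of $\cH^k$ to $F$. By \eqref{eq:hyp} and Fubini's theorem,
\[
\int\int_0^r\beta_\mu(x,t)^2\frac{dt}t\,d\mu(x)\le\int\int_0^re(y,t)\frac{\mu(B_t(y))}{t^k}\frac{dt}t\,d\mu(y)\le C\delta_0\,\mu(F)<\infty .
\]
Now \ref{R2} applies.
\end{proof}

\section{Minkowski content of the free boundary}\label{sec:mink}

In this section we prove Theorem~\ref{thm:B} by a version of the covering argument of \cite{NV,DMSV}. Throughout, $k=n-2$. We begin by showing that, near a point of $\cZ(U)$ where $\Theta$ has dropped, the points where it has not dropped lie close to a plane of dimension $k-1$.

\begin{lemma}\label{lem:drop}
Given $K,\delta,\tau>0$, there is $\eta=\eta(n,K,\delta,\tau)\in(0,\delta)$ with the following property. Let $B_r(x)$ be $(K,\eta)$-good, with $\ka(x)>1$ and $\Theta(x,r)\le\theta-\delta$ for some $\theta\in\R$. Then the set
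\[
F=\{y\in B_{5r}'(x):\theta-\eta\le\Theta(y,\eta r)\le\Theta(y,r)\le\theta\}
\]
lies in the $\tau r$-neighborhood of an affine $(k-1)$-plane if $k\ge1$, and is empty if $k=0$.
\end{lemma}

\begin{proof}
Suppose not. After rescaling, we have counterexamples with $x=0$, $r=1$, $\eta_j\to0$, and $\theta_j\to\theta$. We can choose $y_j^0,\dots,y_j^k\in F_j$ so that each point is at distance at least $\tau$ from the affine span of the preceding ones. Along a subsequence, they converge to points $y^0,\dots,y^k$ that span a $k$-plane $L\subset\Pi$. Lemma~\ref{lem:cpt} gives a nonzero global solution $h$ with
\[
\Theta_h(y^i,t)=\theta\ \text{ for }0<t\le1,\qquad\ka_h(0)\ge3/2,\qquad\Theta_h(0,1)\le\theta-\delta .
\]
By Lemma~\ref{lem:cone}, $h$ is invariant along $L$ and $0\in L$. Then $\Theta_h(0,1)=\Theta_h(y^0,1)=\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
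We may assume $A(x_0)=I$.

\step1 We first fix the constants. Let $\delta=\delta_0\e_1/(2C_1)$, with $C_1$, $\e_1$, $\delta_0$ from Proposition~\ref{prop:flat} and Lemmas~\ref{lem:nondeg} and \ref{lem:pack}. Let $\tau=\tau(n)\in(0,1)$ be chosen in Step 4, and let $\eta$ be given by Lemma~\ref{lem:drop}. Take $\rho$ so that \eqref{eq:good} holds with $\e=\min\{\e_1,\eta\}$, and put $Z=\cZ(U)\cap B_\rho(x_0)$. Then \eqref{eq:hyp} holds for $F=Z$ and $t\le2\rho$, with
\[
e(y,t)=C_1\e_1^{-1}\bigl(\Theta(y,6t)-\Theta(y,t)\bigr).
\]

Fix $s\in(0,\rho]$, and let $\cN(S)$ be the least number of balls of radius $s$ needed to cover $S$. We call $S\subset Z$ an \emph{$(r,\theta)$-set} if its diameter is at most $r$ and $\Theta(\cdot,12r)\le\theta$ on $S$. Let $P(\theta)$ be the least constant such that
\[
\cN(S)\le P(\theta)(r/s)^k\quad\text{for all $(r,\theta)$-sets $S$ with }s\le r\le\rho .
\]
This constant is finite, since $s$ is fixed, and it is zero for $\theta<0$. For an $(r,\theta)$-set with any $r\in(0,\rho]$ we have
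\begin{equation}\label{eq:any}
\cN(S)\le1+P(\theta)(r/s)^k .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
P(\theta)\le C(n,K)\bigl(1+P(\theta-\eta)\bigr).
\end{equation}

\step2 Let $S$ be an $(r,\theta)$-set with $s\le r\le\rho$. Its subset $S_0=\{y\in S:\Theta(y,r)<\theta-\delta\}$ is a union of $C(n)$ sets that are $(r/12,\theta-\eta)$-sets. Hence
\[
\cN(S_0)\le C\bigl(1+P(\theta-\eta)\bigr)(r/s)^k .
\]
For $y\in S\setminus S_0$, define
\[
r_y=\min\{t\in[s,r]:\Theta(y,t)\ge\theta-\delta\}.
\]
By Vitali's lemma there is a finite set $Y\subset S\setminus S_0$ such that the balls $B_{r_y}(y)$, $y\in Y$, are disjoint and the balls $B_{5r_y}(y)$ cover $S\setminus S_0$. Since $\Theta(y,12r)-\Theta(y,r_y)\le\delta$, inequality \eqref{eq:tele} gives $\int_{r_y}^{2r}e(y,t)\,dt/t\le\delta_0$. By Lemma~\ref{lem:pack}(i),
\begin{equation}\label{eq:sum}
\sum_{y\in Y}r_y^k\le C(n)r^k .
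\end{equation}

\step3 Fix $y\in Y$ and let $S_y=S\cap B_{5r_y}(y)$. If $r_y=s$, then $\cN(S_y)\le C(n)$. If $r_y>s$, then $\Theta(y,r_y)=\theta-\delta$, and Lemma~\ref{lem:drop} applies in $B_{r_y}(y)$. Let $F$ be the set from that lemma. Then $S_y\cap F$ is a union of at most $C(n)\tau^{1-k}$ sets that are $(\tau r_y,\theta)$-sets.

Every $z\in S_y$ has $\Theta(z,r_y)\le\theta$, so every $z\in S_y\setminus F$ has $\Theta(z,\eta r_y)<\theta-\eta$. Thus $S_y\setminus F$ is a union of at most $C(n)\eta^{-n}$ sets that are $(\eta r_y/12,\theta-\eta)$-sets. By \eqref{eq:any} and $r_y\ge s$, in all cases
\[
\cN(S_y)\le\Bigl[C(n)\tau P(\theta)+C(n,\tau,\eta)\bigl(1+P(\theta-\eta)\bigr)\Bigr](r_y/s)^k .
\]

\step4 Summing over $Y$ with the help of \eqref{eq:sum} and adding the bound for $S_0$, we find
\[
P(\theta)\le C_2\tau P(\theta)+C(n,\tau,\eta)\bigl(1+P(\theta-\eta)\bigr),
\]
where $C_2\ge1$ depends only on $n$. The choice $\tau=1/(2C_2)$ gives \eqref{eq:claim}.

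Iterating \eqref{eq:claim} at most $1+2/\eta$ times, we obtain $P(2)\le C(n,K)$, independently of $s$. Since $\Theta\le2$ in good balls, the set $Z\cap B_r(x)$ is covered by $C(r/s)^{n-2}$ balls of radius $s$ whenever $s\le r\le\rho/2$. This gives both estimates of the theorem. The dependence on $M$ appears when we undo the normalization $A(x_0)=I$.
\end{proof}

\section{Rectifiability and uniqueness of blowups}\label{sec:rect}

In this section we prove Theorem~\ref{thm:C}. No covering argument is needed for rectifiability, because at each point $\Theta$ is nearly constant below some scale.

\begin{proof}[Proof of Theorem~\ref{thm:C}]\

\step1 A homogeneous function that is invariant along all of $\Pi$ and harmonic in $\R^n_\pm$ has degree $0$ or $1$, unless it vanishes. Hence $\cS^{n-2}(U)=\cZ(U)$.

It suffices to prove the rectifiability of $\cS^k(U)$ near a point $x_0\in\cZ(U)$ with $A(x_0)=I$. Fix $K>\ka(x_0)$, and take $\rho$ as in \eqref{eq:good} with $\e=1/(200n)$. For integers $i\ge1$ and $l\ge1/\rho$, let $F_{i,l}$ be the set of $x\in\overline{B_{\rho/2}'(x_0)}$ such that
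\[
q_{k+1}(x,t)\ge\frac1i\ \text{ for }0<t\le\frac2l,\qquad\Theta\Bigl(x,\frac{12}l\Bigr)-\Theta(x,0+)\le\frac{\delta_0}{2C_1i}.
\]
These sets are compact, because $q_{k+1}(\cdot,t)$ and $\Theta(\cdot,t)$ are continuous and $\Theta(\cdot,0+)$ is upper semicontinuous. By Lemma~\ref{lem:nondeg}(ii), they cover $\cS^k(U)\cap B_{\rho/2}(x_0)$. By Proposition~\ref{prop:flat} and \eqref{eq:tele}, Lemma~\ref{lem:pack}(ii) applies to $F_{i,l}$ with $r=1/l$ and $e(y,t)=C_1i\,(\Theta(y,6t)-\Theta(y,t))$. This proves (i).

\step2 If $x\in\cZ(U)\setminus\cS^{n-3}(U)$, then some blowup of $u_x$ is a homogeneous solution depending on two variables. Its degree exceeds $1$, and either the degree is an integer or the blowup is even. So (ii) follows from \ref{S3}.

\step3 By (i) and (ii), $\cZ(U)$ is, up to an $\cH^{n-2}$-null set, a countable union of Borel sets $Z_\lambda=\{\ka=\lambda\}$. Each of them is countably $(n-2)$-rectifiable and, by Theorem~\ref{thm:B}, has finite measure near each of its points. Hence $Z_\lambda$ has an approximate tangent plane $V\subset\Pi$ at $\cH^{n-2}$-a.e.\ $x\in Z_\lambda$. Fix such a point, and assume $A(x)=I$.

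Let $h=\lim u_{x,r_j}$ be any blowup, and let $v\in V$. There are $y_j\in Z_\lambda$ with $(y_j-x)/r_j\to v$, so $\ka_h(v)\ge\lambda$ by Lemma~\ref{lem:cpt}. By homogeneity,
\[
N_h(v,t)=N_h(v/t,1)\to N_h(0,1)=\lambda\quad\text{as }t\to\infty .
\]
Monotonicity forces $N_h(v,\cdot)\equiv\lambda$. By Lemma~\ref{lem:cone}, $\pa_vh=0$. Thus every blowup is invariant along $V$.

\step4 By \ref{S3}, at most two even $\lambda$-homogeneous solutions are invariant along $V$ and have unit norm in $L^2(\pa B_1)$. If $\lambda$ is not an integer, every blowup of $u_x$ is one of them. If $U$ is quasisymmetric, every blowup of $u_x^*$ is one of them, by Remark~\ref{rem:even}. In either case the rescalings form a continuous curve in $L^2(\pa B_1)$ that is precompact as $r\to0$. The limit set of such a curve is connected, so it is a single point. This proves (iii).
\end{proof}

\section{Sharpness of the Dini condition}\label{sec:sharp}

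In this section we prove Theorem~\ref{thm:D}. We bend the free boundary of $\Re(x_2+i|x_3|)^{3/2}$ onto the graph of a lacunary series and absorb the error in the coefficients. It is well known that square summability of the flatness is the threshold for a curve to have finite length; see \cite{DT} and \cite[Section~2]{Mi}. The point here is to realize such a curve as a free boundary.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We carry out the construction in $\R^3$. For $n>3$, we add $n-3$ thin variables on which nothing depends and extend $A$ by the identity. Let $\sigma=\omega^{1/2}$. By concavity, $\sigma(t)t^{-1/2}$ is nonincreasing. Below, $\e>0$ is small and $C$ is an absolute constant.

\step1 Put $a_j=\sigma(2^{-j})$, so that $\sum a_j^2=\infty$ and $a_j\to0$. Define
\[
f(t)=\e\sum_{j\ge1}a_j2^{-j}\sin(2^jt),\qquad m_J(t)=\e\sum_{1\le j\le J}a_j\cos(2^jt).
\]
We have $a_j\le2^{(J-j)/2}a_J$ for $j\le J$ and $a_j\le a_J$ for $j>J$. So for $|h|\le2^{-J}$,
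\begin{equation}\label{eq:zyg}
|f(t+h)-f(t)-m_J(t)h|\le\e h^2\sum_{j\le J}a_j2^j+2\e\sum_{j>J}a_j2^{-j}\le C\e a_J2^{-J}.
\end{equation}
For $J=0$ this holds for all $h$. Let $\Gamma=\{x_2=f(x_1)\}\subset\Pi$. Let $d_0(x')$ be the signed distance to $\Gamma$ in $\Pi$, positive where $x_2>f(x_1)$, and let
\[
d(x)=\dist(x,\Gamma)=\bigl(d_0(x')^2+x_3^2\bigr)^{1/2}.
\]

Given $p=(t,f(t))$ and $r>0$, take the largest $J\ge0$ with $2^{-J}\ge4r$, or $J=0$ if there is none. Let $\ell$ be the signed distance to the line through $p$ with slope $m_J(t)$. By \eqref{eq:zyg}, inside $B_{4r}'(p)$ the curve $\Gamma$ lies in a strip $\{|\ell|\le C\e\sigma(r)r\}$, and the two sides of the strip lie on the corresponding sides of $\Gamma$. Consequently,
\begin{equation}\label{eq:aff}
|d_0-\ell|\le C\e\sigma(r)r\ \text{ in }B_r'(p),\qquad\ell\text{ is affine},\quad|\D\ell|=1 .
\end{equation}

\step2 We show that no subarc of $\Gamma$, and no product of a subarc with a cube in $\R^{n-3}$, is countably $(n-2)$-rectifiable. Otherwise, countably many $C^1$ hypersurfaces of $\Pi$ cover such a set up to a null set. Project along $e_2$. By Sard's theorem, the points where these hypersurfaces are tangent to $e_2$ project to a null set. Hence, by Fubini's theorem when $n>3$, $f$ agrees with a $C^1$ function $g_0$ on a set $T\subset\R$ of positive measure.

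If $t\in T$ is a density point, then for large $J$ there is $h\in[2^{-J-1},2^{-J}]$ with $t+h\in T$. So \eqref{eq:zyg} gives $m_J(t)\to g_0'(t)$. But a lacunary trigonometric series that converges on a set of positive measure has square summable coefficients \cite[Chapter~V, \S6]{Z}. This contradicts $\sum a_j^2=\infty$.

An arc of finite $\cH^1$ measure is rectifiable, so every subarc of $\Gamma$ has infinite $\cH^1$ measure. By Eilenberg's inequality, its product with a cube has infinite $\cH^{n-2}$ measure.

\step3 Take a Whitney partition of unity $\{\psi_i\}$ of $\R^3\setminus\Gamma$, and replace each $\psi_i$ by its even part in $x_3$. The supports have bounded overlap, $d\approx r_i$ on the support of $\psi_i$, and $|D^j\psi_i|\le Cr_i^{-j}$ for $j\le3$. The projection of this support to $\Pi$ lies in a disc $B'_{Cr_i}(p_i)$ with $p_i\in\Gamma$. Let $\ell_i$ be given by \eqref{eq:aff} for the disc of twice this radius, and put
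\[
\phi(x)=\sum_i\psi_i(x)\ell_i(x').
\]
If $x$ belongs to the supports of $\psi_i$ and $\psi_l$, then $|\ell_i-\ell_l|\le C\e\sigma(d)d$ on a disc about $x'$ of radius comparable to $d=d(x)$. Hence $|\D\ell_i-\D\ell_l|\le C\e\sigma(d)$. Differentiating $\phi-\ell_i=\sum_l\psi_l(\ell_l-\ell_i)$, we obtain
\begin{equation}\label{eq:phi}
\frac{|\phi-d_0|}d+\bigl||\D\phi|^2-1\bigr|+|\pa_3\phi|+d|D^2\phi|+d^2|D^3\phi|\le C\e\sigma(d)
\end{equation}
off $\Gamma$. Set $\phi=0$ on $\Gamma$. On $\Pi\setminus\Gamma$, the function $\phi$ has the sign of $d_0$, and $\pa_3\phi=0$ by evenness.

\step4 For $x_3\ge0$, let $\zeta=\phi+ix_3$ and $U=\Re\zeta^{3/2}$, and extend $U$ evenly. By \eqref{eq:phi}, $|\zeta|\approx d$, and $\D\phi$ and $e_3$ are nearly orthonormal. So in $\{x_3\ge0\}\setminus\Gamma$,
\[
|U|\le Cd^{3/2},\qquad|\D U|\approx d^{1/2},\qquad|D^2U|\le Cd^{-1/2}.
\]
In particular, $U$ is $C^1$ in the closed upper halfspace. On $\Pi$,
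\begin{equation}\label{eq:sig}
U=(\phi^+)^{3/2},\qquad\pa_3U(\cdot,0+)=-\tfrac32(\phi^-)^{1/2},
\end{equation}
where $\phi^\pm=\max\{\pm\phi,0\}$. Thus $\Gamma(U)=\Gamma\cap B_1'$. For $p\in\Gamma$, we have $|U|\approx x_3^{3/2}$ in the cone $\{|x'-p|<x_3/100\}$, because $\arg\zeta$ is close to $\pi/2$ there. Hence $\mean{U^2}_{B_r(p)}\approx r^3$, and the order of vanishing is $3/2$. In $\R^3_+$,
\[
g:=\Delta U=\Re\Bigl[\tfrac34\zeta^{-1/2}\bigl(|\D\phi|^2-1+2i\,\pa_3\phi\bigr)+\tfrac32\zeta^{1/2}\Delta\phi\Bigr],
\]
and \eqref{eq:phi} gives
\begin{equation}\label{eq:g}
|g|+d|\D g|\le C\e\sigma(d)d^{-1/2}.
\end{equation}

\step5 In $\{x_3\ge0\}\setminus\Gamma$, define $\nu=\D U/|\D U|$ and
\begin{gather*}
F(x)=-\int_0^{x_3}g(x',t)\,dt,\qquad\Phi=\frac{e_3\otimes\nu+\nu\otimes e_3-\nu_3\,\nu\otimes\nu}{|\D U|},\\
A=I+F\Phi .
\end{gather*}
Set $A=I$ on $\Gamma$. Then $A$ is symmetric, $A=I$ on $\Pi$, and $A\D U=\D U+Fe_3$. Therefore $\operatorname{div}(A\D U)=0$ in $\R^3_+$. Since $t\le d(x',t)\le d(x)$ for $0<t\le x_3$, we have
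\[
|F|\le C\e\sigma(d)d^{1/2},\qquad|\Phi|+d|\D\Phi|\le Cd^{-1/2},\qquad|A-I|\le C\e\sigma(d).
\]

We claim that $|A(x)-A(y)|\le C\e\sigma(h)$ for $x,y$ in the closed upper halfspace, where $h=|x-y|$. Write $d=d(x)$. If $d\le4h$, the claim follows from the bound on $|A-I|$. Let $d>4h$. By \eqref{eq:g},
\[
|F(y',x_3)-F(y)|\le C\e\sigma(d)d^{-1/2}h\le C\e\sigma(h)d^{1/2}.
\]
Using \eqref{eq:g} again, with $d(\cdot,t)\ge t$ and $x_3\le d$, we also get
\begin{align*}
|F(x)-F(y',x_3)|&\le C\e\int_0^h\sigma(t)t^{-1/2}dt+C\e h\int_h^d\sigma(t)t^{-3/2}dt\\
&\le C\e\sigma(h)h^{1/2}\bigl(2+\log(d/h)\bigr)\le C\e\sigma(h)d^{1/2}.
\end{align*}
Hence $|A(x)-A(y)|\le C\e\sigma(h)+C\e\sigma(d)h/d\le C\e\sigma(h)$, as claimed.

\step6 Extend $A$ by $A(Rx)=RA(x)R$, where $R(x',x_3)=(x',-x_3)$. Since $A=I$ on $\Pi$, the extension still has modulus of continuity $C\e\sigma$. Let $V-U\in W_0^{1,2}(B_1)$ with $V\ge0$ on $B_1'$. Integrating by parts in each halfball and using \eqref{eq:sig}, we get
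\[
\int_{B_1}\mean{A\D U,\D(V-U)}=3\int_{B_1'}(\phi^-)^{1/2}V\ge0 .
\]
Thus $U$ is a minimizer. By Example~\ref{ex:freeze}, it is an almost minimizer with gauge $C\e^2\omega$. Taking $\e$ small completes the proof.
\end{proof}

\appendix
\section{Examples of almost minimizers}

\begin{example}[Square-Dini coefficients]\label{ex:freeze}
Let $|A(x)-A(y)|\le\sigma(|x-y|)$, with $\sigma$ nondecreasing and $\sigma(0+)=0$. Suppose that $U$ satisfies Definition~\ref{def:am} with the variable matrix $A$ in place of the frozen one, and with a gauge $\omega_0$. For a minimizer, $\omega_0\equiv0$. Then $U$ is an almost minimizer with gauge
\[
\omega(r)=8M^2\bigl(\omega_0(r)+\sigma(M^{1/2}r)^2\bigr),
\]
for all $r$ such that $\omega(r)\le1$.
\end{example}

\begin{proof}
Let $J$ and $J_0$ be the energies on $E_r(x)$ with the variable and the frozen matrix, and write $\sigma=\sigma(M^{1/2}r)$. Let $h$ minimize $J_0$ among the competitors, and put $\gamma=J_0(U)-J_0(h)$. As in \eqref{eq:repl}, $J_0(U-h)\le\gamma$. Also $J_0(U+h)\le4J_0(U)$ and $J(h)\le M^2J_0(U)$. Hence
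\begin{align*}
\gamma&=J(U)-J(h)+\int_{E_r(x)}\mean{(A(x)-A)\D(U-h),\D(U+h)}\\
&\le M^2\omega_0J_0(U)+2M\sigma\gamma^{1/2}J_0(U)^{1/2}\le\tfrac12\gamma+M^2(\omega_0+2\sigma^2)J_0(U).
\end{align*}
So $\gamma\le\frac12\omega J_0(U)$, which gives $J_0(U)\le(1+\omega)J_0(h)$ when $\omega\le1$.
\end{proof}

\begin{example}[Frequency one]\label{ex:one}
Let $T\subset\Pi$ be closed and nowhere dense, and let $\varphi\ge0$ be a smooth function on $\Pi$ that vanishes exactly on $T$. Then $U(x)=x_n+\varphi(x')$ is an almost minimizer for $A\equiv I$ with gauge $Cr^2$. Its free boundary is $T\cap B_1'$, and $\ka=1$ there.
\end{example}

\begin{proof}
Let $h$ be harmonic in $B_r(x)$ with $h=U$ on $\pa B_r(x)$. Since $\Delta U$ is bounded and $|\D U|\ge1$,
\[
\int_{B_r(x)}\bigl(|\D U|^2-|\D h|^2\bigr)=\int_{B_r(x)}|\D(U-h)|^2\le Cr^{n+2}\le Cr^2\int_{B_r(x)}|\D U|^2 .
\]
Every competitor has at least the energy of $h$, so $U$ is an almost minimizer. The remaining claims follow from $U=\varphi$ on $\Pi$, $\pa_nU=1$, and \eqref{eq:order}.
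\end{proof}

\end{document}
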